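\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\LSM}{\mathsf{LSM}}
\newcommand{\IMP}{\mathrm{IMP}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\clone}[1]{\langle#1\rangle}
\newcommand{\clonelim}[1]{\langle#1\rangle_\omega}

\title[Binary functions do not generate LSM]{A short proof that binary functions do not generate LSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Write $\calB_k$ for the set of nonnegative real functions on $\{0,1\}^k$, and
$\vee$ and $\wedge$ for the lattice operations of $\{0,1\}^k$. The class $\LSM$
of log-supermodular (lsm) functions consists of those $F\in\calB_k$, of any
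arity $k$, that satisfy
\[ F(\vx)F(\vy)\leq F(\vx\vee\vy)F(\vx\wedge\vy)\qquad\text{for all $\vx,\vy$.} \]
Put $\LSM_2=\LSM\cap\calB_2$. Viewed as a $2\times2$ matrix, a function
$G\in\calB_2$ is lsm exactly when
\[ \det G=G(0,0)G(1,1)-G(0,1)G(1,0)\geq0. \]
Two examples are $\IMP$ and $\EQ_2$, the indicator functions of the relations
$\leq$ and $=$ on $\{0,1\}$.

In their work on approximate counting, Bulatov et al.\ \cite{BDGJ} asked whether
every lsm function can be built from $\IMP$ and $\calB_1$ using products,
summation over variables, and limits. McQuillan \cite{McQ} showed that the
answer is no. He found an lsm function $S$ of arity four, and a quadratic form
$B$ that is negative at $S$ but nonnegative at every arity four function built
in this way. His proof of nonnegativity, like its Fourier-analytic version in
\cite{BDGJM}, defines an auxiliary class by imposing inequalities on all
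pinnings of a function, and then establishes a series of closure properties of
that class. The corresponding question in optimisation had been answered,
also negatively, by \v{Z}ivn\'y et al.\ \cite{ZCJ}.

We give a simpler proof of McQuillan's theorem. We keep his $S$ and $B$, but
evaluate $B$ on a whole formula at once. An identity for $2\times2$ matrices
splits the result into terms that either are visibly nonnegative or cancel by
symmetry. This removes the auxiliary class, the pinnings, the closure lemmas and
the Fourier transform, and the proof relies on no outside result.

The technique is the duplicate variable method of statistical mechanics
\cite{Gin,Leb,Per,Syl}. For strictly positive factors, Lemma~\ref{lem:main}
below is Percus's inequality \cite{Per} for Ising ferromagnets with pair
interactions and arbitrary fields, and expansion followed by a parity argument
is the classical way to prove such inequalities \cite{Gin,Syl}. Our contribution
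is to recognise $B$ as a correlation of this type, and to arrange the expansion
so that it is finite and allows zero values.

\section{An inequality for products of binary lsm functions}

\begin{lemma}\label{lem:main}
Let $W\in\calB_n$ be a product of factors of the form $G(x_i,x_j)$, where
$G\in\LSM_2$ and the indices $i,j$ (possibly equal) may vary from factor to
factor. Then for $0\leq k\leq n$,
\begin{equation}\label{eq:main}
\sum_{\vx,\vy\in\{0,1\}^n}W(\vx)W(\vy)\,(x_1-y_1)\cdots(x_k-y_k)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Put $d_i=x_i-y_i$. Call a function of $(\vx,\vy)$ \emph{balanced} if it is
nonnegative and is unchanged by each of the $n$ swaps
$x_\ell\leftrightarrow y_\ell$. For a factor $G(x_i,x_j)$ of $W$, consider the
matrix
\[ M=\begin{pmatrix}G(x_i,x_j)&G(x_i,y_j)\\ G(y_i,x_j)&G(y_i,y_j)\end{pmatrix}. \]
A swap can only permute the rows and columns of $M$, so the permanent
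$P=M_{11}M_{22}+M_{12}M_{21}$ is balanced. Also $\det M=d_id_j\det G$. Indeed,
if $d_id_j=0$ then $M$ has a repeated row or column, and otherwise $M$ is $G$
with its rows exchanged if $d_i=1$ and its columns exchanged if $d_j=1$.
Averaging the permanent and the determinant gives
\begin{equation}\label{eq:split}
G(x_i,x_j)\,G(y_i,y_j)=\tfrac12P+\tfrac12(\det G)\,d_id_j.
\end{equation}

Multiply \eqref{eq:split} over the factors of $W$ and expand. Since each
$\det G$ is a nonnegative constant, this writes $W(\vx)W(\vy)\,d_1\cdots d_k$ as
a finite sum of terms
\[ Q(\vx,\vy)\,d_1^{m_1}\cdots d_n^{m_n} \]
with $Q$ balanced and with integer exponents $m_\ell\geq0$. If every $m_\ell$ is
even, the term is nonnegative everywhere. If some $m_\ell$ is odd, the swap
$x_\ell\leftrightarrow y_\ell$ negates the term, so its sum over $(\vx,\vy)$ is
zero.
\end{proof}

\section{Consequence for functional clones}

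We recall the definitions from \cite{BDGJ}. For a set of functions $\calF$, the
functional clone $\clone{\calF}$ consists of the functions
\begin{equation}\label{eq:pps}
F(x_1,\dots,x_k)=\sum_{x_{k+1},\dots,x_n\in\{0,1\}}W(x_1,\dots,x_n),
\end{equation}
where $W$ is a product of members of $\calF\cup\{\EQ_2\}$, each applied to a
tuple of the variables, with repetitions allowed. A function belongs to
$\clonelim{\calF}$, the $\mathrm{pps}_\omega$-definable functional clone, if it
is a pointwise limit of functions of the same arity in $\clone{\calF'}$, for
some finite $\calF'\subseteq\calF$.

A unary factor $U(x_i)$ equals $G(x_i,x_i)$ for the function $G(a,b)=U(a)$,
which has determinant zero. Therefore
$\clonelim{\IMP,\calB_1}\subseteq\clonelim{\LSM_2}$.

\begin{theorem}[McQuillan]
Some lsm function of arity four lies outside $\clonelim{\LSM_2}$. In particular,
$\clonelim{\IMP,\calB_1}\neq\LSM$.
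\end{theorem}

\begin{proof}
For $F\in\calB_4$ put
\[ B(F)=\sum_{\vx,\vy\in\{0,1\}^4}F(\vx)F(\vy)\,(x_1-y_1)\cdots(x_4-y_4). \]
If $F\in\clone{\LSM_2}$, then substituting \eqref{eq:pps} for both copies of $F$
turns $B(F)$ into the sum \eqref{eq:main} with $k=4$, so $B(F)\geq0$. As $B$ is
continuous, $B(F)\geq0$ also holds for every $F\in\calB_4\cap\clonelim{\LSM_2}$.

Now write $|\vx|=x_1+\dots+x_4$ and let
\[ S(\vx)=2^{\max(|\vx|-2,\,0)}. \]
The numbers $|\vx|$ and $|\vy|$ lie between $|\vx\wedge\vy|$ and
$|\vx\vee\vy|$, and these two pairs have the same sum. Since
$t\mapsto\max(t-2,0)$ is convex, $S$ is lsm.

Only the terms in which $\vy$ is the complement of $\vx$ contribute to $B(S)$,
and their sign is $(-1)^{|\vx|}$. At $|\vx|=0,1,2,3,4$ the values of $S$ are
$1,1,1,2,4$, so
\[ B(S)=(1\cdot4)-4(1\cdot2)+6(1\cdot1)-4(2\cdot1)+(4\cdot1)=-2. \]
Thus $S\notin\clonelim{\LSM_2}$.
\end{proof}

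\end{document}
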